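\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\Qbar}{\overline{{\mathbb Q}}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\cohom}{{\mathrm H}}
\newcommand{\Tone}{{\mathrm T}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Def}{Def}

\theoremstyle{plain}
\newtheorem*{extthm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{prob}{Problem}

\begin{document}
\title{Rigid Models of Algebraic Surfaces}
\author{Claude}
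\date{Autonomous unpublished manuscript}

\begin{abstract}
  By a theorem of Bauer and Catanese, a rigid smooth projective
  surface is rational or of general type. We show that for normal
  surfaces the only birational restriction is arithmetic: a complex
  surface is birational to a normal projective surface without
  infinitesimal deformations if and only if it is birational to a
  surface defined over a number field. More generally, the least
  number of moduli of a normal projective model equals the least
  transcendence degree of a field of definition. The models are
  obtained by taking the reciprocals of suitably chosen sections of a
  very ample line bundle.
\end{abstract}
\maketitle

\section{Introduction}
In this paper we determine the birational classes of surfaces that
contain a rigid normal projective surface. The first order
deformations of a projective variety $Z$ are classified by
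$\Tone(Z)=\Ext^1(\Omega_Z,\Oh_Z)$, and we call $Z$ {\em rigid} if
this space is zero. Among smooth surfaces rigidity is severely
restricted (see \cite{BC}).
\begin{extthm*}[Bauer--Catanese]
  A rigid smooth projective surface over $\bbC$ is either a del Pezzo
  surface of degree at least five or a minimal surface of general type.
\end{extthm*}
There is also an arithmetic restriction, which does not require
smoothness: a rigid projective variety is defined over a number field
(see \cite{Peters} and Lemma~\ref{field}). Belyi's theorem
\cite{Belyi} makes it natural to ask for a converse. Is every surface
over $\Qbar$ birational to a rigid one?

With smooth models the answer is no. The theorem above excludes all
surfaces of Kodaira dimension $0$ or $1$, all irrational ruled
surfaces, and all surfaces of general type whose minimal model has
moduli. Allowing singularities may seem to make matters worse, since
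they have deformations of their own; a proof that no normal surface
singularity is rigid is presented in \cite{NR}. However, local
deformations need not extend to the whole surface, as the rigid nodal
surfaces of general type of Bauer and Pignatelli \cite{BP} show. We
prove that with normal models the answer is always yes.
\begin{thm}\label{exist}
  Let $X$ be a smooth projective surface over $\Qbar$. There are
  sections $s_1,\dots,s_m$ of a very ample line bundle on $X$ such that
  the normalisation $Z$ of the closure of the image of
  \[
    (1/s_1:\dots:1/s_m):X\dashrightarrow\bbP^{m-1}
  \]
  is birational to $X$ and satisfies $\Tone(Z)=0$.
\end{thm}
Each singular point of $Z$ is either a rational double point of type
$A$ or the contraction of a single smooth curve. We stress that the
theorem is about all deformations of $Z$; no equisingularity condition
is imposed.

The same method applies to surfaces with transcendental moduli. For a
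complex projective surface $X$, let $\tau(X)$ be the least
transcendence degree of a subfield of $\bbC$ over which some surface
birational to $X$ is defined. We write $\Def(Z)$ for the base of the
semi-universal deformation of $Z$; its Zariski tangent space is
$\Tone(Z)$.
\begin{thm}\label{moduli}
  Let $X$ be a complex projective surface. Every projective surface $Z$
  birational to $X$ satisfies $\dim\Def(Z)\geq\tau(X)$. There is a
  normal one for which $\Def(Z)$ is smooth of dimension exactly
  $\tau(X)$.
\end{thm}
Both theorems are proved at the end of Section~3. The case $\tau(X)=0$
describes the arithmetic function fields of two variables without
reference to any auxiliary map or divisor.
\begin{cor}
  A complex projective surface is birational to a surface defined over
  a number field if and only if it is birational to a rigid normal
  projective surface. In particular, rigid normal surfaces occur in
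  birational classes of every Kodaira dimension.
\end{cor}
The earlier analogues of Belyi's theorem for surfaces, due to Paranjape
\cite{Paranjape} and Gonz\'alez-Diez \cite{GD}, are stated in terms of
a map from the surface to $\bbP^2$ or to $\bbP^1$; they do not provide
a model without deformations. Vakil \cite{Vakil}, and Easton and Vakil
\cite{EV}, transfer the deformation theory of plane configurations to
surfaces by means of abelian covers. This adds parameters and gives no
control of the birational class. We do not know of a place where the
question answered by the corollary is posed in this form.

The proof has two parts. In Section~2 we show that the singularities of
$Z$ force any deformation of $Z$ to preserve the three-term linear
relations among the $s_i$. In Section~3 we add further sections until
these relations leave no freedom. The technique of enlarging a
configuration until it becomes rigid is that of \cite{Paranjape}, where
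it is applied to plane curves with the help of auxiliary curves of high
degree. Here we must stay within one linear system and avoid all its
singular members.

\section{Reciprocal Surfaces}
\begin{quote}
  The ground field $k$ is algebraically closed of characteristic zero,
  and $R=k[\eps]/(\eps^2)$. Except in Lemma~\ref{field}, a deformation
  means a flat deformation over $R$.
\end{quote}

Consider a ring homomorphism $\iota:k\to R$ which is a section of
$R\to k$. It has the form $c\mapsto c+\eps\delta(c)$ for a derivation
$\delta$ of $k$. For a $k$-scheme $W$ the base change
$W_\iota=W\otimes_{k,\iota}R$ is a deformation of $W$, and we call such
deformations {\em constant}. For a projective variety $Z$ the constant
deformations form the image of the Kodaira--Spencer map
$\Der(k)\to\Tone(Z)$, which is $k$-linear. Thus they form a space whose
dimension is at most the transcendence degree of $k$.

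Let $X$ be a smooth connected projective surface over $k$. Fix a line
bundle $L$ such that $L$ and $K_X\otimes L$ are very ample. Let
$V=\cohom^0(X,L)$ have dimension $n+1$, so that $n\geq2$ and
$X\subset\bbP^n$. We regard the linear system $|L|$ as the space of
lines in $V$. Its smooth members are connected curves of a fixed genus
$g\geq3$ with very ample canonical bundle.

An {\em arrangement} is a finite subset $S=\{[s_1],\dots,[s_m]\}$ which
spans $|L|$ and whose members $C_i=\{s_i=0\}$ are smooth. Its {\em
reciprocal surface} $Z$ is the normalisation of the closure of the
image of $(1/s_1:\dots:1/s_m)$. Since the ratios $s_i/s_j$ generate the
function field of $X$, the surface $Z$ is birational to $X$.
\begin{rmk}
  For lines in the plane, the coordinate ring of the image is the
  algebra of Orlik and Terao \cite{OT}. In that case the description by
  blow-ups which we give next can be found in \cite{Schenck}.
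\end{rmk}

We separate the curves $C_i$ by a sequence of blow-ups, starting from
$X_0=X$. Suppose that $X_a$ has been constructed and is smooth along
the strict transforms of the $C_i$, and that two of these meet at a
point $x_a$. Let $I_a$ be the set of indices of all the strict
transforms through $x_a$, and let $A_a$ be their scheme-theoretic
intersection at $x_a$. In suitable local parameters $u,v$ the ideal of
$A_a$ is $(u^e,v)$, where $e=e_a\geq1$, and the curves have formal
equations
\[
  v=u^eh_i(u)\qquad(i\in I_a),
\]
where the numbers $h_i(0)$ are not all equal. Let $X_{a+1}$ be the
blow-up of $A_a$ and let the Cartier divisor $E_a$ be the inverse image
of $A_a$. The chart $v=u^ew$ is smooth; there $E_a$ is given by $u^e=0$
and the strict transforms are given by $w=h_i(u)$. The one remaining
point of the exceptional curve lies on none of the strict transforms,
and is a singular point of type $A_{e-1}$ if $e>1$.

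Each step lowers the intersection numbers of the curves indexed by
$I_a$. We therefore arrive at a normal surface $\rho:Y\to X$ on which
the strict transforms $\wt C_i\cong C_i$ are disjoint and lie in the
smooth locus. Writing $E_a$ also for its pull-back to $Y$, we have
\begin{equation}\label{total}
  \rho^*C_i=\wt C_i+\sum_{a\,:\,i\in I_a}E_a,
  \qquad
  \wt C_i^{\,2}=L^2-\sum_{a\,:\,i\in I_a}e_a .
\end{equation}

\begin{lemma}\label{contract}
  The rational map $Y\dashrightarrow Z$ is a morphism. It contracts the
  curves $\wt C_i$ to distinct points $z_i$ and is an isomorphism over
  the complement of these points. Moreover, if $[s_i]$, $[s_j]$,
  $[s_l]$ are distinct and collinear, then every $I_a$ that contains $i$
  and $j$ contains $l$.
\end{lemma}
\begin{proof}
  If $b<a$ and $x_a$ lies over $x_b$, then $I_a\subset I_b$. Let $\eta$
  be the product of local equations at $x_a$ of the divisors $E_b$ for
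  these $b$. Whenever $i$ belongs to all these $I_b$, the strict
  transform of $C_i$ is given near $x_a$ by $s_i/\eta=0$. The last
  assertion now follows by induction on $a$, since $s_l/\eta$ is a
  linear combination of $s_i/\eta$ and $s_j/\eta$. We also see that for
  $i,j\in I_a$ the restriction of $s_i/s_j$ to the exceptional curve
  over $x_a$ is a non-zero multiple of $(w-h_i(0))/(w-h_j(0))$. It is
  non-constant for some $i$ and $j$.

  On $Y$ consider the effective Cartier divisors
  \[
    D_i=\sum_{j\neq i}\wt C_j+\sum_{a\,:\,i\notin I_a}E_a .
  \]
  By \eqref{total} the sum $D_i+\rho^*C_i$ is independent of $i$, so
  the $D_i$ define the map $(1/s_1:\dots:1/s_m)$. Let $y$ be a point of
  $Y$. The sets $I_a$ for which $y\in E_a$ are nested. If $y$ lies on
  $\wt C_i$, then $i$ belongs to all of them; if $y$ lies on none of
  the strict transforms, choose any $i$ that belongs to all of them. In
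  either case $y\notin D_i$. Thus the map is a morphism, and it factors
  through $Z$ because $Y$ is normal.

  The curve $\wt C_i$ goes to the $i$-th coordinate point. On every
  other curve some ratio $s_i/s_j$ is non-constant. For the exceptional
  curves we have just seen this, and for the rest it holds because the
  $s_i$ span a very ample system. Zariski's main theorem completes the
  proof.
\end{proof}

We next show that deformations of $Z$ lift to $Y$ when the curves
$\wt C_i$ are sufficiently negative. For cones this is essentially a
theorem of Mumford \cite{Mumford}, and the connection with Gaussian
maps is due to Wahl \cite{Wahl}; see \cite{BEL} for sharper bounds. We
include proofs in the form that we need. For a line bundle $M$ on a
smooth curve, let $\calP(M)$ denote the bundle of $1$-jets of $M$.
\begin{lemma}\label{gauss}
  Let $C$ be a smooth projective curve of genus $g\geq2$. Let $M$ be a
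  very ample line bundle and $\calL$ a line bundle of degree at least
  $8g$. The map
  \[
    \cohom^0(C,\calL)\otimes\cohom^0(C,M)\to
    \cohom^0(C,\calP(\calL)\otimes M),
    \qquad s\otimes t\mapsto j^1(s)\otimes t,
  \]
  is surjective.
\end{lemma}
\begin{proof}
  This is the map which restricts sections of $\calL\boxtimes M$ on
  $C\times C$ to the first infinitesimal neighbourhood of the diagonal.
  Hence it is also obtained by tensoring the surjection
  $\cohom^0(M)\otimes\Oh_C\to\calP(M)$ with $\calL$ and taking global
  sections. Let $\calR_M$ be the kernel of this surjection. It is
  enough to show that $\cohom^1(\calR_M\otimes\calL)=0$.

  Suppose first that $\deg M\leq2g+1$. Then
  $\deg\calR_M=-(2\deg M+2g-2)\geq-6g$. Subsheaves of a trivial bundle
  have degree at most zero, so every quotient of $\calR_M$ has degree
  at least $-6g$. As $K_C\otimes\calL^{-1}$ has degree at most $-6g-2$,
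  it receives no non-zero map from $\calR_M$. Serre duality gives the
  vanishing.

  If $\deg M>2g+1$ and $p\in C$, then $M(-p)$ is very ample and the
  cokernel of $\calP(M(-p))\to\calP(M)$ is $\Oh_{2p}$. The snake lemma
  gives an exact sequence
  \[
    0\to\calR_{M(-p)}\to\calR_M\to\Oh_C(-2p)\to0 .
  \]
  Since $\cohom^1(\calL(-2p))=0$, we conclude by induction on $\deg M$.
\end{proof}

\begin{lemma}\label{lift}
  Suppose that $\wt C_i^{\,2}\leq-8g$ for all $i$. For any deformation
  of $Z$, its restriction to $Z\setminus\{z_1,\dots,z_m\}$ extends to a
  deformation of $Y$ together with the curves $\wt C_i$.
\end{lemma}
\begin{proof}
  The extension can be made separately near each $C=\wt C_i$. Let $W$ be
  an affine neighbourhood of $z_i$ which contains no other $z_j$ and
  for which $U=W\setminus\{z_i\}$ is smooth. Let $\wt W=U\cup C$ be its
  inverse image in $Y$. The deformation has a class
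  $\xi\in\cohom^1(U,T_U)$. Every regular function $f$ on $W$ extends to
  the deformation of $W$, and so
  \begin{equation}\label{functions}
    \xi(f)=0\quad\text{in }\cohom^1(U,\Oh_U).
  \end{equation}
  Put $\calT=T_{\wt W}(-\log C)$ and $\calL=\Oh_C(-C)$. We must show
  that $\xi$ comes from $\cohom^1(\wt W,\calT)$, which classifies the
  deformations of the pair $(\wt W,C)$. It certainly comes from a class
  $\xi'\in\cohom^1(\wt W,\calT(jC))$ for some $j\geq0$. If $j\geq1$ we
  will show that the restriction $\bar\xi$ of $\xi'$ to $C$ is zero,
  which allows us to lower $j$ by one.

  Vector fields tangent to $C$ act on $\calL=\Oh(-C)/\Oh(-2C)$, and this
  identifies $\calT|_C$ with the sheaf $\calP(\calL)^*\otimes\calL$ of
  first order differential operators on $\calL$. By Serre duality
  $\bar\xi$ is a linear form on $\cohom^0(C,\calP(\calL)\otimes M)$,
  where $M=K_C\otimes\calL^{j-1}$ is very ample.

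  Let $s\in\cohom^0(C,\calL)$. The positive powers of $\calL$ have no
  $\cohom^1$, so $\cohom^1(\wt W,\Oh(-2C))=0$ by the theorem on formal
  functions. Thus $s$ is the class of a function $f$ on $\wt W$ which
  vanishes on $C$; by normality $f$ is a function on $W$. By
  \eqref{functions} the class $\xi'(f)\in\cohom^1(\wt W,\Oh((j-1)C))$
  restricts to zero on $U$. This restriction map is injective, because
  $\cohom^0(C,\calL^{-d})=0$ for all $d\geq j$. Hence $\xi'(f)=0$, and
  so $\bar\xi(s)=0$ in $\cohom^1(C,\calL^{1-j})$. In other words, the
  linear form $\bar\xi$ vanishes on $j^1(s)\otimes t$ for all
  $t\in\cohom^0(C,M)$. By Lemma~\ref{gauss} it is zero.
\end{proof}

Having gone up from $Z$ to $Y$, we come down from $Y$ to $X$ by the
method of Burns and Wahl \cite{BW}.
\begin{lemma}\label{down}
  Let $\sigma:X_{a+1}\to X_a$ be one of the blow-ups above. Every
  deformation $X_{a+1,\eps}$ of $X_{a+1}$ is the blow-up of a
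  deformation $X_{a,\eps}$ of $X_a$ along a deformation $A_\eps$ of
  $A_a$. Its exceptional divisor $E_\eps$ is a deformation of $E_a$.

  Let $C\subset X_a$ be one of the curves through $x_a$, and let
  $C'_\eps\subset X_{a+1,\eps}$ be a deformation of its strict
  transform. Then $C'_\eps$ maps isomorphically to a deformation
  $C_\eps$ of $C$ which contains $A_\eps$, and the pull-back of
  $C_\eps$ is $C'_\eps+E_\eps$.
\end{lemma}
\begin{proof}
  Over a small affine neighbourhood $W$ of $x_a$ the blow-up is the
  divisor $W'=\{u^eT_1=vT_0\}$ in $W\times\bbP^1$. We have
  $\Oh(-E_a)=\Oh(1)$, and $u^e=\eta T_0$, $v=\eta T_1$, where $\eta$ is
  the canonical section of $\Oh(E_a)$. From this description
  $\cohom^1(W',\Oh(d))=0$ for $d\geq-1$ and $\cohom^2(W',\Oh)=0$.

  In particular $R^1\sigma_*\Oh=0$, so the direct image of the structure
  sheaf of $X_{a+1,\eps}$ defines a deformation $X_{a,\eps}$ of $X_a$.
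  The bundle $\Oh(1)$ extends to $W'_\eps$, and so do the sections
  $T_0$, $T_1$ and $\eta$. The products $\alpha=\eta T_0$ and
  $\beta=\eta T_1$ of these extensions are functions on $W_\eps$ which
  lift the regular sequence $u^e,v$. They define a flat subscheme
  $A_\eps$, whose blow-up is the divisor $\{\alpha T_1=\beta T_0\}$ in
  $W_\eps\times\bbP^1$. The map from $W'_\eps$ to this divisor is a map
  of flat $R$-schemes which is an isomorphism modulo $\eps$, and so it
  is an isomorphism. The exceptional divisor is $\{\eta=0\}$.

  The map $C'_\eps\to X_{a,\eps}$ is a closed immersion since it is one
  modulo $\eps$. It sends $C'_\eps\cap E_\eps$ into $A_\eps$. Both these
  schemes are flat of degree $e$ over $R$, so $A_\eps\subset C_\eps$.
  Thus the pull-back of $C_\eps$, less $E_\eps$, is an effective Cartier
  divisor which deforms the strict transform of $C$. It contains
  $C'_\eps$, on which $\eta$ is not a zero divisor, and so by flatness
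  it equals $C'_\eps$.
\end{proof}

We can now reduce our problem to one about points in $|L|$. A {\em
motion} of a finite set $S\subset|L|$ consists of a free $R$-module
$\wt V$ with $\wt V/\eps\wt V=V$ and, for each $[s]\in S$, a lift
$\wt s\in\wt V$ of $s$, given up to a unit. We require that whenever
three distinct points of $S$ are collinear, each of the three lifts
lies in the $R$-span of the other two. The motion is {\em constant} if
for some $\iota$ there is an isomorphism
$V\otimes_{k,\iota}R\to\wt V$, lifting the identity of $V$, which takes
$[s\otimes1]$ to $[\wt s\,]$ for all $[s]\in S$. We call $S$ {\em
linked} if any two of its points can be joined by a chain of collinear
triples of distinct points of $S$, with consecutive triples having a
point in common.

\begin{propn}\label{criterion}
  Let $S$ be an arrangement with the following properties.
  \begin{enumerate}
  \item $S$ is linked and all its motions are constant.
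  \item There is a finite set $F\subset X$ on which no non-zero section
    of the normal bundle $N_{X/\bbP^n}$ vanishes identically, such that
    for each $x\in F$ the $s_i$ which vanish at $x$ span a hyperplane
    in $V$.
  \item Each $C_i$ has at least $L^2+8g$ points which lie on other
    curves of $S$.
  \end{enumerate}
  Then every deformation of the reciprocal surface $Z$ is constant.
\end{propn}
\begin{proof}
  Let $Z_\eps$ be a deformation of $Z$. By (3) and \eqref{total},
  Lemma~\ref{lift} applies and gives a deformation $Y_\eps$ containing
  disjoint curves $\wt C_{i,\eps}$. Repeated use of Lemma~\ref{down}
  gives a deformation $X_\eps$ containing curves
  $C_{i,\eps}\cong\wt C_{i,\eps}$, and the first formula in
  \eqref{total} continues to hold over $R$. Hence for $i\neq j$ the
  divisor cut on $C_{i,\eps}$ by $C_{j,\eps}$ is
  \[
    \sum_{a\,:\,i,j\in I_a}E_{a,\eps}\big|_{\wt C_{i,\eps}} .
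  \]
  If $[s_i]$, $[s_j]$, $[s_l]$ are distinct and collinear, it follows
  from the last assertion of Lemma~\ref{contract} that the scheme
  $C_{i,\eps}\cap C_{j,\eps}$ is contained in $C_{l,\eps}$.

  Let $L_i=\Oh(C_{i,\eps})$, and let $\wt s_i$ be its section which
  defines $C_{i,\eps}$ and lifts $s_i$. If $J$ is the ideal sheaf of
  $C_{i,\eps}\cap C_{j,\eps}$, we have the Koszul sequence
  \[
    0\to L_l\otimes L_i^{-1}\otimes L_j^{-1}\to
    (L_l\otimes L_i^{-1})\oplus(L_l\otimes L_j^{-1})\to
    J\otimes L_l\to0 .
  \]
  The first term is a deformation of $L^{-1}$, so it has no $\cohom^1$
  by Kodaira vanishing. Therefore
  $\wt s_l=\lambda\wt s_i+\mu\wt s_j$ for some maps
  $\lambda:L_i\to L_l$ and $\mu:L_j\to L_l$. Modulo $\eps$ these are
  non-zero constants, so they are isomorphisms. Since $S$ is linked, we
  may identify all the $L_i$ with one line bundle $L_\eps$. Then
  $\lambda$ and $\mu$ become elements of $\cohom^0(\Oh_{X_\eps})=R$. The
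  module $\wt V=\cohom^0(X_\eps,L_\eps)$ maps onto $V$ because $S$
  spans, and hence it is free. Thus the $\wt s_i$ form a motion of $S$.

  By (1) this motion is constant. Regard $R$ as a $k$-algebra through
  the corresponding $\iota$. Then $\wt V=V\otimes R$ embeds $X_\eps$ in
  $\bbP^n_R$, and $C_{i,\eps}$ is cut out by the hyperplane
  $s_i\otimes1=0$. This embedded deformation of $X$ is given by a
  section $\nu$ of $N_{X/\bbP^n}$. Let $x\in F$. By (2) the first centre
  $A_a$ over $x$ is the reduced point $x$, and Lemma~\ref{down} provides
  an $R$-point of $X_\eps$ which lies on $C_{i,\eps}$ whenever
  $x\in C_i$. Again by (2), the corresponding hyperplanes meet only in
  $x_\iota$. So $x_\iota$ lies on $X_\eps$, which means that $\nu(x)=0$.
  It follows that $\nu=0$. Thus $X_\eps=X_\iota$ and
  $C_{i,\eps}=(C_i)_\iota$.

  We now retrace our steps. Suppose that $X_{a,\eps}$ and the curves on
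  it are obtained by base change along $\iota$. By Lemma~\ref{down} the
  deformed centre lies on all the curves indexed by $I_a$, so it is
  contained in $(A_a)_\iota$; by flatness they are equal. By the same
  lemma, $X_{a+1,\eps}$ and the curves on it are then obtained by base
  change as well. Hence $Y_\eps\cong Y_\iota$, and so $Z_\eps$ and
  $Z_\iota$ are isomorphic away from the points $z_i$. As $Z$ is normal,
  the structure sheaf of any deformation of $Z$ is the direct image of
  its restriction to the complement of these points. Therefore
  $Z_\eps\cong Z_\iota$.
\end{proof}

The inequality in Theorem~\ref{moduli} comes from a standard spreading
out argument (compare \cite{Peters}). We use Grauert's theorem
\cite{Grauert} that every compact complex space has a semi-universal
deformation.
\begin{lemma}\label{field}
  A complex projective variety $Z$ can be defined over a subfield of
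  $\bbC$ of transcendence degree at most $\dim\Def(Z)$.
\end{lemma}
\begin{proof}
  Choose a flat projective family over an irreducible affine variety
  $B$, both defined over $\Qbar$, which has $Z$ as its fibre at a point
  $b\in B(\bbC)$. Take $\dim B$ as small as possible. It is enough to
  show that $\dim B\leq\dim\Def(Z)$.

  If this fails, the classifying map of germs $(B(\bbC),b)\to\Def(Z)$
  has a fibre of positive dimension through $b$. So the set of points
  of $B(\bbC)$ with fibre isomorphic to $Z$ is uncountable. This set is
  the image of a scheme of isomorphisms, and hence a countable union of
  constructible sets; thus it contains an irreducible locally closed
  curve. Some coordinate function of $B$ is non-constant on this curve
  and takes a rational value at one of its points. That point lies on a
  proper closed subvariety of $B$ defined over $\Qbar$, contrary to the
  choice of $B$.
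\end{proof}

\section{Constructions}
It remains to find arrangements that satisfy
Proposition~\ref{criterion}. From now on $k$ is the algebraic closure
of a purely transcendental extension $K=\bbQ(t_1,\dots,t_r)$, where
$r\geq0$. Let $\Delta\subset|L|$ be the proper closed subset of
singular members. Our constructions must avoid $\Delta$, and we begin
by placing it out of the way of all $K$-rational points.
\begin{lemma}\label{basis}
  There is a basis $e_0,\dots,e_n$ of $V$ such that no point with
  coordinates in $K$ lies on $\Delta$.
\end{lemma}
\begin{proof}
  In arbitrary coordinates, let $G$ be a non-zero form of degree
  $d\geq1$ which vanishes on $\Delta$. Its coefficients lie in a finite
  extension $K'$ of $K$. Put $N=(n+1)^2$ and choose $\alpha\in k$ of
  degree at least $(d+1)^N$ over $K'$. Let $\gamma$ be a square matrix
  with the entries $\alpha^{(d+1)^j}$ for $0\leq j<N$. These entries
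  satisfy no non-zero polynomial over $K'$ of degree at most $d$ in
  each variable. Hence $\det\gamma\neq0$, and $G(\gamma p)\neq0$ for
  every non-zero $p\in K^{n+1}$. The columns of $\gamma$ form the
  required basis.
\end{proof}

We fix such a basis and identify $V$ with $k^{n+1}$. We also fix an
element $\theta\in k\setminus K$, and linearly independent vectors
$b,c\in K^{n+1}$ such that $[b+\theta c]\notin\Delta$; these exist
because $K$-points are Zariski dense in affine space.

To reach points defined over $K(\theta)$ we treat $\theta$ as an
unknown $u$, and impose its minimal polynomial at the end. This use of
von Staudt's ruler constructions goes back to Mac Lane \cite{MacLane}.
Call a vector $a\in K[u]^{n+1}$ {\em admissible} if $a(\theta)\neq0$
and $[a(\theta)]\notin\Delta$. A {\em construction} is a finite
sequence of admissible vectors which begins with
\[
  e_0,\dots,e_n,\qquad e_0+e_1,\dots,e_0+e_n,\qquad
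  e_0+t_1e_1,\dots,e_0+t_re_1,
\]
and in which each further term $a$ is of one of the following kinds.
\begin{enumerate}
\item[(i)] $a=b+uc$, and $b$ and $c$ are earlier terms.
\item[(ii)] $a=\lambda_1a_1+\lambda_2a_2=\lambda_3a_3+\lambda_4a_4$,
  where $\lambda_i\in K[u]$ and the $a_i$ are earlier terms such that
  $\langle a_1(\theta),a_2(\theta)\rangle$ and
  $\langle a_3(\theta),a_4(\theta)\rangle$ are distinct two-dimensional
  subspaces of $V$.
\end{enumerate}
The {\em points} of the construction are the points $[a(\theta)]$ for
its terms $a$. Different terms may give the same point. Any finite
number of constructions can be merged into one.

\begin{lemma}\label{follow}
  The set $S$ of points of a construction is linked. For each motion of
  $S$ there are a section $\iota$, an identification
  $\wt V=V\otimes_{k,\iota}R$ and a lift $\wt\theta\in R$ of $\theta$,
  such that for every term $a$ the point $[a(\theta)]$ moves to
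  $[a(\wt\theta)]$. Here $R$ is a $k$-algebra through $\iota$.
\end{lemma}
\begin{proof}
  The initial points form collinear triples through $[e_0]$. Each new
  point lies on the line joining two distinct earlier ones. So $S$ is
  linked.

  Given a motion, the lifts $\wt e_i$ form a basis of $\wt V$. By the
  collinearity condition we can scale them so that $[e_0+e_i]$ moves to
  $[\wt e_0+\wt e_i]$. Then $[e_0+t_je_1]$ moves to
  $[\wt e_0+\wt t_j\wt e_1]$ for some lift $\wt t_j$ of $t_j$. The
  assignment $t_j\mapsto\wt t_j$ defines a homomorphism $K\to R$. As $k$
  is separable algebraic over $K$, it extends uniquely to a section
  $\iota:k\to R$. We identify $e_i\otimes1$ with $\wt e_i$. The
  assertion now holds for the initial terms, and we proceed by
  induction.

  All terms before the first one of kind (i) can be evaluated at $u=\theta$
  and treated as constants, with the same conclusion as below; in
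  particular $[b]$ and $[c]$ move to $[b\otimes1]$ and $[c\otimes1]$.
  Hence $[b+\theta c]$ moves to $[b+\wt\theta c]$ for a unique
  $\wt\theta$, and we take this as our lift. (If there is no term of
  kind (i), any lift will do.) Now let $a$ be any term of kind (ii),
  and suppose that the assertion holds for $a_1,\dots,a_4$. Both
  $a(\wt\theta)$ and the lift of $a(\theta)$ given by the motion lie in
  the $R$-span of $a_1(\wt\theta),a_2(\wt\theta)$ and in that of
  $a_3(\wt\theta),a_4(\wt\theta)$. Their difference is $\eps w$ with $w$
  in both of the subspaces in (ii). These meet in the line spanned by
  $a(\theta)$, so the two lifts differ by a unit.
\end{proof}

The usual way of evaluating a polynomial with a ruler may lead into
$\Delta$. We get around this by making every intermediate choice
general.
\begin{lemma}\label{reach}
  Every admissible vector is a term of some construction.
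\end{lemma}
\begin{proof}
  We first consider non-zero vectors in $K^{n+1}$, all of which are
  admissible by Lemma~\ref{basis}. For these, step (ii) allows us to
  form any representative of the intersection point of two lines
  spanned by earlier points. Von Staudt's constructions for the field
  operations, carried out in the plane $e_0e_1e_2$, give all $K$-points
  of the line $e_0e_1$. By projection within the coordinate planes we
  obtain the $K$-points of all the lines $e_ie_j$. A point with three or
  more non-zero coordinates is the intersection of two lines, each of
  which joins some $[e_i]$ to a point with fewer non-zero coordinates.
  Thus all non-zero constant vectors occur.

  Let $V_d$ be the space of vectors in $k[u]^{n+1}$ of degree at most
  $d$. We claim that for each $d\geq1$ there is a dense Zariski open set
  $U_d\subset V_d$ all of whose $K$-points occur in constructions. For
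  $d=1$ we start from $b+uc$ and use the two steps
  \begin{align*}
    b'+uc&=(b+uc)+(b'-b)=b'+u\cdot c,\\
    b'+uc'&=(b'+uc)+u\cdot(c'-c)=b'+u\cdot c'.
  \end{align*}
  These are of kind (ii) provided that $b,b',c$ are independent, that
  $b',c,c'$ are independent, and that $[b'+\theta c]$ and
  $[b'+\theta c']$ lie outside $\Delta$. Since $\dim V\geq3$, these
  conditions define a dense open set $U_1$.

  For $d\geq2$ consider the surjective linear map
  \[
    V_{d-1}\times V_{d-1}\to V_d,\qquad(a_1,a_2)\mapsto ua_1+a_2 .
  \]
  The image of $U_{d-1}\times U_{d-1}$ is open and dense. Let $U_d$ be
  the set of $a$ in this image with $a(\theta)\neq0$ and
  $[a(\theta)]\notin\Delta$. The fibre over a $K$-point $a$ of $U_d$ is
  an affine space defined over $K$, whose general point lies in
  $U_{d-1}\times U_{d-1}$. On this fibre $a_1(\theta)$ takes all values
  in $V$, since we can replace $(a_1,a_2)$ by $(a_1+w,a_2-uw)$ for any
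  $w\in V$. Thus
  $\langle a_1(\theta),a_2(\theta)\rangle
   =\langle a_1(\theta),a(\theta)\rangle$
  is a general two-dimensional subspace containing $a(\theta)$. Two
  general $K$-points of the fibre therefore give a step of kind (ii)
  which produces $a$. This proves the claim.

  Finally, let $a$ be any admissible vector, say $a\in V_d$ with
  $d\geq1$. For general $K$-points $a_1$ and $a_3$ of $V_d$, the four
  vectors $a_1$, $a-a_1$, $a_3$ and $a-a_3$ lie in $U_d$, and
  $a=a_1+(a-a_1)=a_3+(a-a_3)$ is a step of kind (ii).
\end{proof}

\begin{propn}\label{enlarge}
  Every finite set $S_0$ of smooth members of $|L|$ is contained in a
  linked arrangement all of whose motions are constant.
\end{propn}
\begin{proof}
  Choose $\theta\in k\setminus K$ so that all points of $S_0$ have
  coordinates in $K(\theta)$, and let $f\in K[u]$ be its minimal
  polynomial. Each point of $S_0$ is $[a(\theta)]$ for an admissible
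  $a$. The vector $e_0+f(u)e_1$ is also admissible, as its value at
  $\theta$ is $e_0$. By Lemma~\ref{reach} there is a construction which
  has all these vectors among its terms. Its set of points $S$ contains
  $S_0$, spans $|L|$, avoids $\Delta$ and is linked.

  Apply Lemma~\ref{follow} to a motion of $S$. The point $[e_0]$ moves
  both to $[e_0]$ and to $[e_0+f(\wt\theta)e_1]$, and so
  $f(\wt\theta)=0$. Since $\theta$ is a simple root of $f$, it follows
  that $\wt\theta=\iota(\theta)$. Thus each point $[a(\theta)]$ moves to
  $[a(\theta)\otimes1]$, and the motion is constant.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{exist} and~\ref{moduli}]
  Let $X$ be a smooth projective surface over $k$, and let $L$ be as in
  Section~2. Since $\cohom^0(X,N_{X/\bbP^n})$ is finite dimensional,
  there is a finite set $F\subset X$ on which none of its non-zero
  elements vanishes identically. By Bertini's theorem a general member
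  of $|L|$ through a given point is smooth. So for each $x\in F$ we can
  choose $n$ linearly independent sections which vanish at $x$ and
  define smooth curves. We also choose $q=2(L^2+8g)+1$ smooth members of
  $|L|$ no three of which have a common point. Let $S_0$ consist of all
  these curves, and let $S$ be an arrangement containing $S_0$ as in
  Proposition~\ref{enlarge}.

  Conditions (1) and (2) of Proposition~\ref{criterion} hold by
  construction. Any curve of $S$ is distinct from at least $q-1$ of the
  $q$ curves just chosen. It meets each of them because $L$ is ample,
  and so meets their union in at least $(q-1)/2$ points. This is
  condition (3). Hence all deformations of the reciprocal surface $Z$
  are constant, and
  \[
    \dim_k\Tone(Z)\leq\dim_k\Der(k)=r .
  \]
  For $k=\Qbar$ this is Theorem~\ref{exist}.

  Now let $X$ be a complex projective surface. The inequality in
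  Theorem~\ref{moduli} follows from Lemma~\ref{field}. By resolution of
  singularities $X$ has a smooth projective model over an algebraically
  closed subfield $k\subset\bbC$ of transcendence degree $\tau(X)$. Let
  $Z$ be the reciprocal surface constructed above from this model. Its
  base change $Z_\bbC$ is normal and birational to $X$, and
  \[
    \tau(X)\leq\dim\Def(Z_\bbC)\leq\dim_\bbC\Tone(Z_\bbC)
    =\dim_k\Tone(Z)\leq\tau(X).
  \]
  So $\Def(Z_\bbC)$ and its tangent space both have dimension $\tau(X)$,
  and it is smooth.
\end{proof}

\section{Remarks and Open Problems}
The singularities $z_i$ are not rational, and in general this cannot be
avoided. Suppose that $Z$ has only rational singularities and is
birational to an abelian surface $X$. Then $Z\to X$ is a morphism, and
it is an isomorphism outside finitely many points of $X$. Small balls
around these points persist in all nearby complex tori, where we can
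carry out the same modification. This gives a deformation of $Z$ in
which the Albanese torus varies.
\begin{prob}
  Which birational classes contain a rigid surface with only rational
  singularities?
\end{prob}
Our models have many singular points. Their number depends on the ruler
constructions, and through these on the arithmetic of the equations of
$X$.
\begin{prob}
  Is every surface over $\Qbar$ birational to a rigid normal projective
  surface with at most one singular point?
\end{prob}
We have used throughout Section~3 that the field $K$ is infinite. Over
the algebraic closure of a finite field there is no finitely generated
subfield whose points are Zariski dense, so the general choices made in
Lemma~\ref{reach} are not available.
\begin{prob}
  Does Theorem~\ref{exist} hold over the algebraic closure of a finite
  field?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BC}
I.~Bauer and F.~Catanese, \emph{On rigid compact complex surfaces and
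manifolds}, Adv. Math. \textbf{333} (2018), 620--669.

\bibitem{BP}
I.~Bauer and R.~Pignatelli, \emph{Rigid but not infinitesimally rigid
compact complex manifolds}, Duke Math. J. \textbf{170} (2021),
1757--1780.

\bibitem{Belyi}
G.~V. Belyi, \emph{On Galois extensions of a maximal cyclotomic field},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 267--276.

\bibitem{BEL}
A.~Bertram, L.~Ein and R.~Lazarsfeld, \emph{Surjectivity of Gaussian
maps for line bundles of large degree on curves}, Algebraic geometry
(Chicago, 1989), Lecture Notes in Math., vol. 1479, Springer, 1991,
15--25.

\bibitem{BW}
D.~Burns and J.~Wahl, \emph{Local contributions to global deformations
of surfaces}, Invent. Math. \textbf{26} (1974), 67--88.

\bibitem{EV}
R.~W. Easton and R.~Vakil, \emph{Absolute Galois acts faithfully on the
components of the moduli space of surfaces: a Belyi-type theorem?},
Int. Math. Res. Not. (2007); arXiv:0704.3231.

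\bibitem{GD}
G.~Gonz\'alez-Diez, \emph{Belyi's theorem for complex surfaces}, Amer.
J. Math. \textbf{130} (2008), 59--74.

\bibitem{Grauert}
H.~Grauert, \emph{Der Satz von Kuranishi f\"ur kompakte komplexe
R\"aume}, Invent. Math. \textbf{25} (1974), 107--142.

\bibitem{MacLane}
S.~Mac Lane, \emph{Some interpretations of abstract linear dependence
in terms of projective geometry}, Amer. J. Math. \textbf{58} (1936),
236--240.

\bibitem{Mumford}
D.~Mumford, \emph{A remark on the paper of M.~Schlessinger}, Rice Univ.
Studies \textbf{59} (1973), 113--117.

\bibitem{OT}
P.~Orlik and H.~Terao, \emph{Commutative algebras for arrangements},
Nagoya Math. J. \textbf{134} (1994), 65--73.

\bibitem{Paranjape}
K.~H. Paranjape, \emph{A geometric characterization of arithmetic
varieties}, Proc. Indian Acad. Sci. Math. Sci. \textbf{112} (2002),
383--391.

\bibitem{Peters}
C.~Peters, \emph{Rigidity of spreadings and fields of definition}, EMS
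Surv. Math. Sci. \textbf{4} (2017), 77--100.

\bibitem{Schenck}
H.~Schenck, \emph{Resonance varieties via blowups of $\bbP^2$ and
scrolls}, Int. Math. Res. Not. (2011), 4756--4778.

\bibitem{Vakil}
R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved
deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\bibitem{Wahl}
J.~Wahl, \emph{Gaussian maps on algebraic curves}, J. Differential
Geom. \textbf{32} (1990), 77--98.

\bibitem{NR}
\emph{Non-rigidity of normal surface singularities}, preprint,
arXiv:2612.41770.

\end{thebibliography}
\end{document}
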